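\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}^q(\mathbb{R}^d)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\net}{\mathcal{N}}

\title{Post-Processed Gaussian Mechanisms for Moment Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the release of the order-$q$ moment tensor of $n$ points in the unit ball of $\R^d$ under pure $\eps$-differential privacy. d'Orsi, Novikov and McKelvie (2026) proved lower bounds in the injective, Frobenius and projective norms, and left open whether they can be attained for $q\ge3$. We attain them for every $q$. Our mechanism adds Gaussian noise and then, with small probability and independently of the data, a geometric number of random rank-one tensors. This rare correction makes the output purely private. The output is unbiased, takes $O_q(nd^q)$ expected operations, and has injective error $O(d\log q/(\eps n))$, which is optimal up to a universal constant when $\eps n\ge d\log q$. A further projection, computable in time exponential in $d$, matches the three lower bounds simultaneously. We also find the sharp noise level at which Gaussian noise can be corrected to pure privacy. Finally, we prove the geometric conjecture proposed by those authors for unsymmetrized tensors and for the traceless part of symmetric tensors. Its remaining part is not needed for our rates and stays open.
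\end{abstract}

\section{Introduction}

This paper gives an optimal mechanism for releasing moment tensors under pure differential privacy. The moment tensor of order $q$ of the points $x_1,\ldots,x_n\in\R^d$ is the average of the tensor powers $x_i^{\otimes q}$. For $q=2$ it is the uncentered covariance matrix. Moment tensors of order three and four are the input to spectral methods for mixtures, topic models and independent component analysis (Anandkumar et al., 2014). The guarantees of these methods depend on the error in the injective norm, which is the tensor analogue of the spectral norm.

For $q=2$ the problem is well understood. Nikolov (2023) obtained the optimal worst-case Frobenius error. d'Orsi and Novikov (2025) analyzed the $K$-norm mechanism of Hardt and Talwar (2010) with $K$ the nuclear norm ball. d'Orsi, Novikov and McKelvie (2026) combined that mechanism with a projection and determined the optimal error in every Schatten norm, including its dependence on the nuclear norm of the input.

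For $q\ge3$, d'Orsi et al.\ (2026) proved lower bounds in three tensor norms and posed the problem of finding a matching mechanism. Their lower bound in the injective norm is of order $d/(\eps n)$ for every $q$, whereas Laplace noise calibrated to the Frobenius norm has injective error of order $d^{(q+1)/2}/(\eps n)$. They proposed the $K$-norm mechanism of the projective norm ball as a candidate. Its optimality would follow from their conjecture that a uniform point of that ball has expected injective norm $O_q(d^{1-q})$.

They also raised the question of computationally efficient release. Both the injective and the projective norm are NP-hard to compute for $q\ge3$ (Hillar and Lim, 2013; Friedland and Lim, 2018), which obstructs the usual way of sampling the $K$-norm mechanism. The general mechanism of Nikolov (2023) gives the worst-case Frobenius rate $\{d/(\eps n)\}^{1/2}$, but it needs a projection onto a similar body and does not give the injective rate.

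Thus, for $q\ge3$, we know of no earlier pure mechanism that (1) matches the lower bounds in all three norms, (2) adapts to the projective norm of the input, or (3) attains the optimal injective error in polynomial time. We obtain all three properties with a \emph{post-processed Gaussian mechanism}.

The construction starts with the ordinary Gaussian mechanism, which is not purely private. In the \emph{correction step} we add a geometric number of large random rank-one tensors. This number is zero with high probability, so the accuracy is that of Gaussian noise. The memoryless property of the geometric distribution bounds the change in the noise density under long shifts. The Gaussian smoothing turns this into a bound on the gradient of the log-density at every point, and that bound is pure privacy. An optional \emph{projection step} gives the adaptation.

Several related ideas have appeared before. An approximately private algorithm can be made purely private by mixing its output with a fixed distribution (Balcer and Vadhan, 2019), followed by further noise when the output is continuous (Lin et al., 2025). These conversions need $\log(1/\delta)$ to grow with the dimension of the output, which here is of order $d^q$. Our correction pays for the dimension $d$ of one record. Bun and Steinke (2016) converted concentrated privacy to pure privacy for query release at a roughly quadratic cost in sample size. Random fake records are a familiar source of noise in the shuffle model (Cheu and Zhilyaev, 2022). Projection after perturbation is due to Nikolov, Talwar and Zhang (2013), and our projection has the form of the Dantzig selector (Cand\`es and Tao, 2007).

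Section 2 defines the mechanism. Section 3 states its privacy and its minimax rates, and identifies the smallest possible Gaussian noise level. Section 4 treats the geometric conjecture. All proofs are in the supplementary material after Section 5.

\section{Post-Processed Gaussian Mechanism}

Let $q\ge2$, and let $|\cdot|$ denote the Euclidean norm. For $A\in(\R^d)^{\otimes q}$, the injective norm is
\[
\|A\|=\max_{|u_1|=\cdots=|u_q|=1}\ip{A}{u_1\otimes\cdots\otimes u_q}.
\]
Its dual norm $\|A\|_*$ is the projective norm, and $\|A\|_F$ is the Frobenius norm. We regard the space $\Sym$ of symmetric tensors as a Euclidean space under $\|\cdot\|_F$.

A data set is $X=(x_1,\ldots,x_n)$ with $x_i\in\R^d$ and $|x_i|\le1$. Its moment tensor is
\[
T=T(X)=\frac1n\sum_{i=1}^nx_i^{\otimes q}.
\]
A randomized mechanism $M$ is \emph{$\eps$-differentially private} (Dwork et al., 2006) if
$P\{M(X)\in B\}\le e^{\eps}P\{M(X')\in B\}$
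for all measurable $B$ and all $X,X'$ that differ in one point.

Fix $\beta\in(0,1/4]$ and set
\begin{equation}\label{par}
L=d\log(4q+1)+\log\frac2\beta,\qquad
\sigma=\frac{4\sqrt{2L}}{\eps},\qquad
t=\frac{8L}{\eps},\qquad
\lambda=\frac{16L}{\eps n}.
\end{equation}
All random variables drawn in the following steps are independent.

\begin{enumerate}
\item[Step 1.] (Gaussian step) Draw a standard Gaussian element $G$ of $\Sym$, for example by symmetrizing an array of independent $N(0,1)$ variables. Put $Y_0=T+\sigma G/n$.

\item[Step 2.] (Correction step) Draw $J$ with $P(J=j)=(1-\beta)\beta^j$ for $j=0,1,\ldots$. Draw uniform unit vectors $v_1,\ldots,v_J\in\R^d$ and uniform signs $\eta_1,\ldots,\eta_J$. Put
\[
Y=Y_0+\frac tn\sum_{j=1}^J\eta_jv_j^{\otimes q}.
\]

\item[Step 3.] (Projection step) Let $\widehat T$ minimize $\|A\|_*$ over all $A\in\Sym$ with $\|A-Y\|\le\lambda$. If there are several minimizers, take the one of least Frobenius norm.
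\end{enumerate}

Only $Y$ or $\widehat T$ is released, and in particular $J$ is kept secret. The tensor $Y$ is an unbiased estimator of $T$. Since $EJ\le1/3$, it is computed in $O_q(nd^q)$ expected arithmetic operations, in the usual model with exact real arithmetic and exact sampling. Steps 1 and 2 evaluate no tensor norm.

\section{Properties of the Post-Processed Gaussian Mechanism}

\subsection{Pure Privacy}

The following bound holds for any distribution of the added terms.

\begin{lemma}\label{score}
Let $\xi,\xi_1,\xi_2,\ldots$ be independent and identically distributed symmetric random vectors in the unit ball of a Euclidean space. Let $G$ be standard Gaussian, let $J$ be as in Step 2, and assume that all these variables are independent. For any $\sigma,t>0$, the density $f$ of $\sigma G+t\sum_{j\le J}\xi_j$ satisfies
\[
E\exp\{t\ip{\nabla\log f(z)}{\xi}\}\le\frac1\beta\exp\Big(\frac{t^2}{2\sigma^2}\Big)
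\qquad\text{for every }z.
\]
\end{lemma}

A form of degree $q$ stays near its maximum on a fraction $e^{-O(d\log q)}$ of the sphere. Hence, for $\xi=\eta v^{\otimes q}$, the lemma bounds the injective norm of $\nabla\log f$. This gives the next theorem.

\begin{theorem}\label{privacy}
For all $n,d\ge1$, $q\ge2$ and $\eps>0$, the mechanisms $Y$ and $\widehat T$ are $\eps$-differentially private.
\end{theorem}

The proof uses only that $\|T(X)-T(X')\|_*\le2/n$. The theorem therefore also holds for arbitrary symmetric input tensors under the projective adjacency of d'Orsi et al.\ (2026).

\subsection{Minimax Convergence Rates}

For $\tau\in[0,1]$ and a given norm, the \emph{minimax error} is the infimum of all $r$ for which some $\eps$-differentially private mechanism has error at most $r$, with probability at least $0.9$, on every data set with $\|T\|_*\le\tau$. Define
\begin{gather*}
r_{\rm inj}=\min\Big\{\frac d{\eps n},\,\tau\Big\},\qquad
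r_*=\min\Big\{\frac{d^q}{\eps n},\,\tau\Big\},\\
r_F=\min\Big\{\frac{d^{(q+1)/2}}{\eps n},\,\Big(\frac{d\tau}{\eps n}\Big)^{1/2},\,\tau\Big\}.
\end{gather*}

We use the following lower bound (d'Orsi et al., 2026, Theorem 1.6). Let $q\ge2$, $\eps\in(0,1]$ and $\tau\in[0,1]$. For every $\eps$-differentially private mechanism and each of the three norms, there is a data set with $\|T\|_*\le\tau$ on which the error is at least $c_q$ times the corresponding rate with probability at least $0.9$. The constant $c_q>0$ depends only on $q$.

\begin{theorem}\label{upper}
For every data set, $E\|Y-T\|\le24L/(\eps n)$. Moreover, with probability at least $1-2\beta$, we have $\|Y-T\|\le\lambda$ and
\begin{align*}
\|\widehat T-T\|&\le2\min\{\lambda,\ \|T\|_*\},\\
\|\widehat T-T\|_F&\le2\min\{d^{(q-1)/2}\lambda,\ (\lambda\|T\|_*)^{1/2},\ \|T\|_*\},\\
\|\widehat T-T\|_*&\le2\min\{d^{q-1}\lambda,\ \|T\|_*\}.
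\end{align*}
\end{theorem}

\begin{corollary}\label{minimax}
Let $q\ge2$, $n,d\ge1$, $\eps\in(0,1]$ and $\tau\in[0,1]$. Up to constants depending only on $q$, the minimax errors in the injective, Frobenius and projective norms are $r_{\rm inj}$, $r_F$ and $r_*$. With $\beta=e^{-3d}$, they are attained as follows.
\begin{enumerate}
\item[(i)] The mechanism $\widehat T$ attains the three rates simultaneously and does not use $\tau$.
\item[(ii)] In each of the injective and projective norms, either $Y$ or the zero tensor attains the rate, and the choice depends only on $(n,d,q,\eps,\tau)$. The same holds in the Frobenius norm unless $d<\eps n\tau<d^q$.
\end{enumerate}
\end{corollary}

Corollary \ref{minimax} settles the problem of d'Orsi et al.\ (2026), and the mechanisms in part (ii) run in expected polynomial time. In the remaining Frobenius regime we use Step 3. That step can be replaced by a linear program of size $e^{O_q(d)}$, at the cost of changing the factor $2$ to $4$ in the three bounds of Theorem \ref{upper}.

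The injective error is also optimal in its dependence on the order and on the failure probability.

\begin{theorem}\label{lower}
There is a universal constant $c>0$ with the following property. Let $d,q\ge2$, $\eps\in(0,1]$ and $\beta\in(0,1/4]$. For every $\eps$-differentially private mechanism $M$, there is a data set with
\[
P\Big[\|M(X)-T\|>c\min\Big\{1,\frac{L}{\eps n}\Big\}\Big]>\beta .
\]
\end{theorem}

Apply Theorem \ref{upper} with $\beta/2$ in place of $\beta$, and note that $\|T\|\le1$. It follows that the optimal injective error at confidence $1-\beta$ is
\[
\min\Big\{1,\ \frac{d\log q+\log(1/\beta)}{\eps n}\Big\}
\]
up to universal constants.

\subsection{The Smallest Noise Level}

The noise in $Y$ is within total variation distance $\beta$ of a Gaussian distribution. We now determine how small the variance of such a Gaussian can be, for an arbitrary set of shifts.

Let $K=-K$ be a nonempty compact subset of the unit ball of a Euclidean space. Let $w=E\max_{v\in K}\ip Gv$ be its Gaussian width. We call a probability measure $\nu$ \emph{$(K,\eps)$-private} if $\nu(B+v)\le e^\eps\nu(B)$ for all $v\in K$ and all Borel sets $B$.

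\begin{theorem}\label{threshold}
Let $\sigma>0$ and $\eps\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\eps\sigma=w+r$ with $r>0$, then some $(K,\eps)$-private $\nu$ satisfies
\[
\|\nu-N(0,\sigma^2I)\|_{TV}\le(2+w/r)e^{-r^2/2}.
\]
\item[(ii)] If some $(K,\eps)$-private $\nu$ satisfies $\|\nu-N(0,\sigma^2I)\|_{TV}\le1/3$, then $w\le b+13b^{1/3}$, where $b=\max\{\eps\sigma,1\}$.
\end{enumerate}
\end{theorem}

As $w\to\infty$, the threshold is therefore $\sigma=\{1+o(1)\}w/\eps$. For $K=\{\pm v^{\otimes q}:|v|=1\}$, the width is of order $(d\log q)^{1/2}$. The density used in part (i) is defined by an optimization over the projective ball. Step 2 reaches the same order of $\sigma$, for $\log(1/\beta)=O(d\log q)$, without solving that problem.

\section{Random Points of the Projective Ball}

Let $U$ be uniform on $\{A\in\Sym:\|A\|_*\le1\}$. The conjecture of d'Orsi et al.\ (2026) is that $E\|U\|\le C_qd^{1-q}$. Here and below, $C_q$ is a constant that depends only on $q$ and may change between occurrences. We first show that, under rotational invariance, the supremum in the injective norm costs no more than it does for a Gaussian tensor.

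\begin{theorem}\label{invariant}
Let $d\ge2$. Let $Z$ be a log-concave random element of $\Sym$ whose distribution is invariant under the orthogonal group $O(d)$. Then
\[
E\|Z\|\le C_q\sqrt d\,\big(E\ip Z{e_1^{\otimes q}}^2\big)^{1/2}.
\]
\end{theorem}

A symmetric tensor is \emph{traceless} if contracting two of its indices gives zero. The traceless tensors account for a fraction $1-O_q(d^{-2})$ of the dimension of $\Sym$.

\begin{theorem}\label{ball}
Let $d,q\ge2$.
\begin{enumerate}
\item[(i)] If $V$ is uniform on the projective unit ball of $(\R^d)^{\otimes q}$, then
$\tfrac12d^{1-q}\le E\|V\|\le C_qd^{1-q}$.
\item[(ii)] If $U^\circ$ is the orthogonal projection of $U$ onto the traceless tensors, then
$E\|U^\circ\|\le C_qd^{1-q}$.
\end{enumerate}
\end{theorem}

The general comparison between log-concave and Gaussian vectors of Eldan and Lehec (2014) would lose logarithmic factors here. We avoid them by using marginals that are rotationally invariant.

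Part (i) yields a second mechanism with optimal expected injective error. The $K$-norm mechanism on the unsymmetrized space adds the noise $2\Gamma V/(\eps n)$, where $\Gamma$ is an independent gamma variable with shape $d^q+1$ and scale one (Hardt and Talwar, 2010). This noise has expected injective norm at most $C_qd/(\eps n)$, and symmetrizing the output does not increase the error. So the mechanism proposed by d'Orsi et al.\ (2026) is optimal when it is run without the symmetry constraint.

We do not prove the conjecture for $U$ itself, because our variance bound does not control $U-U^\circ$. By Theorem \ref{invariant}, the single inequality $E\ip U{e_1^{\otimes q}}^2\le C_qd^{1-2q}$ would suffice.

\section{Conclusion}

We have determined the minimax error of releasing moment tensors of every order under pure differential privacy, in the injective, Frobenius and projective norms. The mechanism is a Gaussian mechanism followed by a rare correction that does not depend on the data. In the injective and projective norms the optimal error is attained in expected polynomial time, although these norms are NP-hard to compute.

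Two questions remain. The first is whether the Frobenius rate for $d<\eps n\tau<d^q$ can be attained in polynomial time. The second is the variance inequality at the end of Section 4, which would complete the geometric conjecture.

\appendix
\section*{Supplementary Material}

\section{Preliminary Facts}

Banach's theorem (Banach, 1938) states that $\|A\|=\max_{|v|=1}|\ip A{v^{\otimes q}}|$ for $A\in\Sym$. Changing one factor at a time gives
\begin{equation}\label{lip}
|\ip A{v^{\otimes q}}-\ip A{u^{\otimes q}}|\le q\|A\|\,|v-u|
\end{equation}
for unit vectors $u$ and $v$.

The unit sphere of $\R^d$ has a $\delta$-net with at most $(1+2/\delta)^d$ points. Hence every cap of Euclidean radius $\delta$ has probability at least $(1+2/\delta)^{-d}$. We fix a $1/(2q)$-net $\net$ with $|\net|\le(4q+1)^d$. By \eqref{lip},
\begin{equation}\label{netnorm}
\|A\|_\net\le\|A\|\le2\|A\|_\net\quad\text{for }A\in\Sym,
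\qquad\text{where }\|A\|_\net=\max_{v\in\net}|\ip A{v^{\otimes q}}|.
\end{equation}

For every tensor $A$,
\begin{equation}\label{norms}
\begin{gathered}
\|A\|\le\|A\|_F\le\|A\|_*,\qquad \|A\|_F^2\le\|A\|\,\|A\|_*,\\
\|A\|_F\le d^{(q-1)/2}\|A\|,\qquad \|A\|_*\le d^{q-1}\|A\|.
\end{gathered}
\end{equation}
The first line follows from the Cauchy--Schwarz inequality and duality. For the second, write $A$ as the sum of the $d^{q-1}$ orthogonal rank-one tensors $A_{\cdot\,i_2\ldots i_q}\otimes e_{i_2}\otimes\cdots\otimes e_{i_q}$. Each fibre $A_{\cdot\,i_2\ldots i_q}$ has length at most $\|A\|$.

We write $\gamma_\sigma$ for the density of $N(0,\sigma^2I)$.

\section{Proofs for Section 3}

\begin{proof}[Proof of Lemma \ref{score}]
Let $R=t\sum_{j\le J}\xi_j$, so that $f(z)=E\gamma_\sigma(z-R)$. This function is positive and smooth, because all derivatives of $\gamma_\sigma$ are bounded. Fix $z$. Let $E_z$ denote expectation with respect to the distribution of $R$ reweighted by $\gamma_\sigma(z-R)/f(z)$. Then $\nabla\log f(z)=E_z(R-z)/\sigma^2$. Jensen's inequality gives the standard semiconvexity bound for Gaussian mixtures:
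\begin{equation}\label{semi}
\frac{f(z+y)}{f(z)}
=E_z\exp\Big\{\frac{\ip{R-z}y}{\sigma^2}-\frac{|y|^2}{2\sigma^2}\Big\}
\ge\exp\Big\{\ip{\nabla\log f(z)}y-\frac{|y|^2}{2\sigma^2}\Big\}.
\end{equation}

Given $J\ge1$, the variable $J-1$ has the distribution of $J$. Since $\xi$ is symmetric,
\[
f(z)=(1-\beta)\gamma_\sigma(z)+\beta Ef(z-t\xi)\ge\beta Ef(z+t\xi).
\]
Divide by $f(z)$, apply \eqref{semi} with $y=t\xi$, and use $|\xi|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{privacy}]
Let $f$ be the density on $\Sym$ of $W=n(Y-T)$. It does not depend on the data. Lemma \ref{score} applies with $\xi=\eta v^{\otimes q}$, and $t^2/(2\sigma^2)=L$ by \eqref{par}.

Fix $z$ and put $S=\nabla\log f(z)\in\Sym$. By Banach's theorem, there are a sign $\eta_0$ and a unit vector $v_0$ with $\eta_0\ip S{v_0^{\otimes q}}=\|S\|$. The event $\{\eta=\eta_0,\ |v-v_0|\le1/(2q)\}$ has probability at least
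\[
\tfrac12(4q+1)^{-d}=e^{-L}/\beta .
\]
On this event $\ip S\xi\ge\|S\|/2$, by \eqref{lip}. The lemma therefore gives
\[
\beta^{-1}e^{-L}e^{t\|S\|/2}\le\beta^{-1}e^{L}.
\]
Hence $\|\nabla\log f(z)\|\le4L/t=\eps/2$ for every $z$.

If $X$ and $X'$ differ in one point, then $\Delta=n\{T(X)-T(X')\}$ satisfies $\|\Delta\|_*\le2$. Integration along a segment gives $|\log f(z+\Delta)-\log f(z)|\le\eps$ for all $z$. So the densities of $Y$ under $X$ and $X'$ have ratio at most $e^\eps$ everywhere. The tensor $\widehat T$ is a function of $Y$, so it is private as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We bound the Gaussian term by the usual net argument (Tomioka and Suzuki, 2014). Each $\ip G{v^{\otimes q}}$ with $v\in\net$ is standard normal. Thus
\[
P(\|G\|_\net>\sqrt{2L})\le2|\net|e^{-L}\le\beta,
\qquad
E\|G\|_\net\le\{2\log(2|\net|)\}^{1/2}\le\sqrt{2L}.
\]
Since $\sigma\sqrt{2L}=t$, inequality \eqref{netnorm} gives
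\[
E\|Y-T\|\le\frac{2t+tEJ}n\le\frac{24L}{\eps n}.
\]

With probability at least $1-2\beta$, both $J=0$ and $\|G\|_\net\le\sqrt{2L}$ hold. On this event $\|Y-T\|\le2t/n=\lambda$, so $T$ is feasible in Step 3 and $\|\widehat T\|_*\le\|T\|_*$. Consequently,
\[
\|\widehat T-T\|\le2\lambda,\qquad\|\widehat T-T\|_*\le2\|T\|_* .
\]
All the stated bounds follow from these two and \eqref{norms}.

For the linear programming version of Step 3, minimize $\sum_{v\in\net}|c_v|$ over tensors $A=\sum_{v\in\net}c_vv^{\otimes q}$ with $\|A-Y\|_\net\le\lambda$. For fixed $A$, the least value of $\sum|c_v|$ is the norm on $\Sym$ dual to $\|\cdot\|_\net$. By \eqref{netnorm} and the triangle inequality, it lies between $\|A\|_*$ and $2\|A\|_*$. On the same event, a solution $A$ therefore satisfies $\|A-T\|\le4\lambda$ and $\|A-T\|_*\le3\|T\|_*$, and \eqref{norms} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimax}]
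For $\beta=e^{-3d}$, we have $2\beta<0.1$ and $\lambda\le C_qd/(\eps n)$. Theorem \ref{upper} and the cited lower bound give the minimax rates and part (i).

By \eqref{norms}, the zero tensor has error at most $\tau$ in all three norms. On the event $\|Y-T\|\le\lambda$, the injective, Frobenius and projective errors of $Y$ are at most $\lambda$, $d^{(q-1)/2}\lambda$ and $d^{q-1}\lambda$. This proves part (ii) for the injective and projective norms. For the Frobenius norm, note that $r_F=\tau$ if $\eps n\tau\le d$, and that $r_F=d^{(q+1)/2}/(\eps n)$ if $\eps n\tau\ge d^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We use the packing method of Hardt and Talwar (2010). Let $a=1-1/(2q)$. Choose a maximal set $\mathcal V$ of unit vectors with $|\ip uv|\le a$ for distinct $u,v\in\mathcal V$, and let $k=|\mathcal V|$.

For a uniform unit vector $x$, the variable $|x_1|$ has density proportional to $(1-s^2)^{(d-3)/2}$ on $[0,1]$. The substitution $1-s^2=(1-a^2)(1-y^2)$, under which $ds\le(1-a^2)\,dy$, gives
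\[
P(|x_1|>a)\le(1-a^2)^{(d-1)/2}\le q^{-(d-1)/2}.
\]
By maximality, $k\ge q^{(d-1)/2}$, and in particular $k\ge2$. For distinct $u,v\in\mathcal V$,
\[
\|u^{\otimes q}-v^{\otimes q}\|\ge1-a^q\ge1-e^{-1/2}>1/3 .
\]

Put $\ell=\log\{3k/(8\beta)\}$. Then $\ell\ge\log3>1$, and $\ell\ge c'L$ for a universal $c'>0$. Let $m=\min\{n,\lceil\ell/\eps\rceil-1\}$. Since $\ell/\eps>1$, we have $m\ge\min\{n,\ell/(2\eps)\}$ and $\eps m<\ell$.

For $v\in\mathcal V$, let $X_v$ consist of $m$ copies of $v$ followed by $n-m$ zeros. The closed injective norm balls $B_v$ of radius $m/(6n)$ around $T(X_v)$ are disjoint. Suppose that $P\{M(X_v)\in B_v\}\ge1-\beta$ for every $v$. Fix $u\in\mathcal V$. The data sets $X_u$ and $X_v$ differ in $m$ points, so
\[
\beta\ge\sum_{v\ne u}P\{M(X_u)\in B_v\}
\ge(k-1)(1-\beta)e^{-\eps m}
>\frac{3k}8e^{-\ell}=\beta .
\]
This is a contradiction. Hence the error on some $X_v$ exceeds $m/(6n)$ with probability greater than $\beta$.
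\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $a=\eps\sigma$ and $h(g)=\max_{v\in K}\ip gv$. The function $h$ is $1$-Lipschitz. By Gaussian concentration, each of $P\{h(G)>w+x\}$ and $P\{h(G)<w-x\}$ is at most $e^{-x^2/2}$ for $x\ge0$.

(i) We take a log-Lipschitz envelope of the Gaussian density. Borgs et al.\ (2018) used a related envelope to extend private mechanisms. Let $C$ be the convex hull of $K$, and define
\[
F_g(\rho)=\max_{y\in\rho C}\Big\{\ip gy-\frac{|y|^2}2\Big\},\qquad
H(g)=\sup_{\rho\ge0}e^{F_g(\rho)-a\rho}\ge1 .
\]
Then
\[
\gamma_1(g)H(g)=\sup\{\gamma_1(g-y)e^{-a\rho}:\rho\ge0,\ y\in\rho C\}.
\]
If $y\in\rho C$ and $v\in K$, then $y\pm v/\sigma\in(\rho+1/\sigma)C$. So a shift by $v/\sigma$ changes $\gamma_1H$ by a factor of at most $e^{a/\sigma}=e^\eps$. We show below that $EH(G)<\infty$. Let $\nu$ be the distribution of $\sigma$ times a vector with density $\gamma_1H/EH(G)$. Then $\nu$ is $(K,\eps)$-private. Because $H\ge1$, its total variation distance from $N(0,\sigma^2I)$ is at most $EH(G)-1$.

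The function $F_g$ is nondecreasing, and $F_g(\rho)\le\rho h(g)$. Splitting the supremum at $\rho=r/2$ gives
\[
H(g)\le\exp\Big[\frac r2\{h(g)-a\}_+\Big]+a\int_{r/2}^\infty e^{F_g(\rho)-a\rho}\,d\rho .
\]
The first term has expectation at most
\[
1+\int_0^\infty\frac r2e^{rx/2}e^{-(r+x)^2/2}\,dx\le1+e^{-r^2/2}.
\]
For the second term we use McMullen's (1991) inequality, in the Gaussian form of Vitale (1996). It states that every compact convex set $D$ satisfies
\[
E\exp\Big[\max_{y\in D}\Big\{\ip Gy-\frac{|y|^2}2\Big\}\Big]\le\exp\Big\{E\max_{y\in D}\ip Gy\Big\}.
\]
Hence $Ee^{F_G(\rho)}\le e^{\rho w}$, and the second term has expectation at most $(a/r)e^{-r^2/2}$. Since $1+a/r=2+w/r$, part (i) follows.

(ii) Let $m=\lceil b^{2/3}/\eps\rceil$ and $\kappa=\eps m$, so that $b^{2/3}\le\kappa\le2b^{2/3}$. Let $v(y)\in K$ be a measurable maximizer of $\ip yv$. For a random vector $W$ independent of $G$, set
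\[
Q=W+mG,\qquad \Theta=\ip G{v(Q)}.
\]

First let $W\sim\nu$. Applying privacy $m$ times shows that the density $p$ of $Q$ satisfies $p(y-mv)\le e^{\kappa}p(y)$ for all $y$ and all $v\in K$. Also,
\[
\frac{p(y-mv)}{p(y)}=E\big[e^{\ip Gv-|v|^2/2}\mid Q=y\big].
\]
Taking $v=v(y)$ gives $Ee^\Theta\le e^{\kappa+1/2}$. Thus $P(\Theta>\kappa+3)\le e^{-5/2}<0.09$.

Next let $W\sim N(0,\sigma^2I)$. Given $Q$, the variable $\Theta$ is normal with mean $mh(Q)/(\sigma^2+m^2)$. The vector $Q/(\sigma^2+m^2)^{1/2}$ is standard Gaussian. Therefore
\[
P\Big\{\Theta\ge\frac{m(w-2)}{(\sigma^2+m^2)^{1/2}}\Big\}\ge\frac{1-e^{-2}}2>0.43 .
\]

The two distributions of $\Theta$ are within total variation distance $1/3$, and $0.43-0.09>1/3$. It follows that $m(w-2)\le(\kappa+3)(\sigma^2+m^2)^{1/2}$. Hence
\[
w-2\le\Big(1+\frac3\kappa\Big)(a^2+\kappa^2)^{1/2}
\le(1+3b^{-2/3})(b+2b^{1/3})\le b+11b^{1/3}.
\]
Since $b\ge1$, this proves part (ii).
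\end{proof}

\section{Proofs for Section 4}

We use two published results.

\emph{Borell's moment inequality} (Borell, 1973). If $g:[0,\infty)\to[0,\infty)$ is log-concave with $0<\int g<\infty$, then $p\mapsto\Gamma(p)^{-1}\int_0^\infty r^{p-1}g(r)\,dr$ is log-concave on $(0,\infty)$.

\emph{The slicing theorem} (Klartag and Lehec, 2025; see Ball, 1988, for the passage from bodies to densities). There is a universal constant $C$ such that every even log-concave probability density $f$ on $\R^N$ with covariance $s^2I$ satisfies $s\,(\sup f)^{1/N}\le C$.

\begin{lemma}\label{radial}
If $X$ is a log-concave random vector in $\R^m$ with an $O(m)$-invariant distribution, then
\[
(E|X|^p)^{1/p}\le(1+p/m)(E|X|^2)^{1/2}
\]
for every integer $p\ge2$.
\end{lemma}

\begin{proof}
Either $X=0$ almost surely, or $X$ has a density $g(|x|)$ with $g$ log-concave. In the second case, polar coordinates and Borell's inequality show that
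\[
\psi(p)=\log\{\Gamma(m)E|X|^p/\Gamma(m+p)\}
\]
is concave on $[0,\infty)$. Since $\psi(0)=0$, we have $\psi(p)/p\le\psi(2)/2$. Therefore
\[
(E|X|^p)^{1/p}\le\{m(m+1)\cdots(m+p-1)\}^{1/p}\Big\{\frac{E|X|^2}{m(m+1)}\Big\}^{1/2},
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{variance}
Let $X$ be a symmetric log-concave random vector in $\R^N$ with covariance $s^2I$, $s>0$, supported in a convex body $B$. Then $s\le CN^{-1}E\max_{y\in B}\ip Gy$ for a universal constant $C$.
\end{lemma}

\begin{proof}
The density of $X$ has supremum at least $1/\mathrm{vol}(B)$. So $s\le C\,\mathrm{vol}(B)^{1/N}$ by the slicing theorem. Let $B_2^N$ be the Euclidean unit ball. Urysohn's inequality gives
\[
\mathrm{vol}(B)^{1/N}\le\mathrm{vol}(B_2^N)^{1/N}\,\frac{E\max_{y\in B}\ip Gy}{E|G|}.
\]
Finally, $\mathrm{vol}(B_2^N)^{1/N}$ is of order $N^{-1/2}$, and $E|G|$ is of order $N^{1/2}$.
\end{proof}

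\begin{proof}[Proof of Theorem \ref{invariant}]
Let $P(x)=\ip Z{x^{\otimes q}}$ for unit vectors $x$. The gradient of $P$ along the sphere is
\[
D(x)=q\{Z(x,\ldots,x,\cdot)-P(x)x\}\in x^\perp .
\]
As in \eqref{lip}, the two terms in braces are Lipschitz with constants $(q-1)\|Z\|$ and $(q+1)\|Z\|$. So $D$ is $2q^2\|Z\|$-Lipschitz.

For every unit vector $x$, one of $\pm x$ lies within geodesic distance $\pi/2$ of $e_1$. By Banach's theorem, $\|Z\|\le|P(e_1)|+(\pi/2)\sup_x|D(x)|$. Take a $1/(2\pi q^2)$-net $\net'$ with at most $(1+4\pi q^2)^d$ points. Then $\sup_x|D(x)|\le\max_{x\in\net'}|D(x)|+\|Z\|/\pi$, and hence
\begin{equation}\label{gradnet}
\|Z\|\le2|P(e_1)|+\pi\max_{x\in\net'}|D(x)| .
\end{equation}

For fixed $x$, the vector $D(x)$ is a linear image of $Z$, so it is log-concave. Its distribution is invariant under all orthogonal maps of $x^\perp$, because these extend to orthogonal maps of $\R^d$ that fix $x$. The distribution of $|D(x)|$ does not depend on $x$. Lemma \ref{radial} with $m=d-1$ and $p=d$ gives
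\[
E\max_{x\in\net'}|D(x)|\le|\net'|^{1/d}\{E|D(e_1)|^d\}^{1/d}
\le3(1+4\pi q^2)\{E|D(e_1)|^2\}^{1/2}.
\]

The function $P$ is a sum of spherical harmonics of degree at most $q$. On their span, the eigenvalues of minus the spherical Laplacian are at most $q(q+d-2)$. Averaging over the sphere and using invariance, we obtain
\[
E|D(e_1)|^2=E\int|D|^2\le q(q+d-2)\,E\int P^2=q(q+d-2)\,EP(e_1)^2 .
\]
Substituting these bounds in \eqref{gradnet} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
(i) Let $Z$ be any log-concave random element of $(\R^d)^{\otimes q}$ that is invariant under a separate orthogonal map in each factor. Invariance under coordinate sign changes and permutations shows that $Z$ is centered with covariance $s^2I$ for some $s$.

For unit vectors $u_2,\ldots,u_q$, the vector $Z(\cdot,u_2,\ldots,u_q)$ is log-concave and $O(d)$-invariant, and its squared length has expectation $ds^2$. Changing one factor at a time gives
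\[
\|Z\|\le2\max_{u_2,\ldots,u_q\in\net}|Z(\cdot,u_2,\ldots,u_q)| .
\]
Lemma \ref{radial} with $m=p=d$ therefore yields
\begin{equation}\label{product}
E\|Z\|\le4(4q+1)^{q-1}s\sqrt d .
\end{equation}

In particular, a standard Gaussian element $G'$ of $(\R^d)^{\otimes q}$ has $E\|G'\|\le C_q\sqrt d$. The support function of the projective ball is the injective norm. Hence Lemma \ref{variance}, applied to $V$ with $N=d^q$, gives $s\le C_qd^{1/2-q}$. Now \eqref{product} with $Z=V$ gives the upper bound. The lower bound follows from \eqref{norms} and $E\|V\|_*=d^q/(d^q+1)\ge1/2$.

(ii) Let $\mathcal H$ be the space of traceless symmetric tensors, which corresponds to the spherical harmonics of degree $q$. It is an irreducible representation of $O(d)$, of dimension
\[
N=\binom{d+q-1}q-\binom{d+q-3}{q-2}\ge\binom{d+q-2}q\ge\frac{(d/2)^q}{q!}.
\]
The tensor $U^\circ$ is log-concave, has the same distribution as $-U^\circ$, and is $O(d)$-invariant. Each eigenspace of its covariance is an invariant subspace of $\mathcal H$. So the covariance equals $s^2I$ for some $s>0$.

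The tensor $U^\circ$ is supported in the projection onto $\mathcal H$ of the projective ball of $\Sym$. The support function of this projection is the injective norm restricted to $\mathcal H$. Let $G^\circ$ be the orthogonal projection of $G'$ onto $\mathcal H$. Since $G'-G^\circ$ is centered and independent of $G^\circ$, Jensen's inequality gives
\[
E\|G^\circ\|\le E\|G'\|\le C_q\sqrt d .
\]
By Lemma \ref{variance}, $s\le C_qd^{1/2-q}$. Finally, $E\ip{U^\circ}{e_1^{\otimes q}}^2\le s^2$, and Theorem \ref{invariant} gives $E\|U^\circ\|\le C_qd^{1-q}$.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anandkumar, A., Ge, R., Hsu, D., Kakade, S. M. and Telgarsky, M. (2014). Tensor decompositions for learning latent variable models. \emph{J. Mach. Learn. Res.} 15.

Balcer, V. and Vadhan, S. (2019). Differential privacy on finite computers. \emph{J. Privacy and Confidentiality} 9.

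Ball, K. (1988). Logarithmically concave functions and sections of convex sets in $\R^n$. \emph{Studia Math.} 88.

Banach, S. (1938). \"Uber homogene Polynome in $(L^2)$. \emph{Studia Math.} 7.

Borell, C. (1973). Complements of Lyapunov's inequality. \emph{Math. Ann.} 205.

Borgs, C., Chayes, J., Smith, A. and Zadik, I. (2018). Private algorithms can always be extended. arXiv preprint.

Bun, M. and Steinke, T. (2016). Concentrated differential privacy: simplifications, extensions, and lower bounds. \emph{Theory of Cryptography Conference}.

Cand\`es, E. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} 35.

Cheu, A. and Zhilyaev, M. (2022). Differentially private histograms in the shuffle model from fake users. \emph{IEEE Symposium on Security and Privacy}.

d'Orsi, T. and Novikov, G. (2025). On purely private covariance estimation. arXiv preprint.

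d'Orsi, T., Novikov, G. and McKelvie, W. (2026). Settling pure differentially private covariance estimation. arXiv:2612.11336.

Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. \emph{Theory of Cryptography Conference}.

Eldan, R. and Lehec, J. (2014). Bounding the norm of a log-concave vector via thin-shell estimates. \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116.

Friedland, S. and Lim, L.-H. (2018). Nuclear norm of higher-order tensors. \emph{Math. Comp.} 87.

Hardt, M. and Talwar, K. (2010). On the geometry of differential privacy. \emph{ACM Symposium on Theory of Computing}.

Hillar, C. J. and Lim, L.-H. (2013). Most tensor problems are NP-hard. \emph{J. ACM} 60.

Klartag, B. and Lehec, J. (2025). Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geom. Funct. Anal.} 35.

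Lin, Y., Wang, E., Ma, Y.-A. and Wang, Y.-X. (2025). Purifying approximate differential privacy with randomized post-processing. arXiv preprint.

McMullen, P. (1991). Inequalities between intrinsic volumes. \emph{Monatsh. Math.} 111.

Nikolov, A. (2023). Private query release via the Johnson--Lindenstrauss transform. \emph{ACM--SIAM Symposium on Discrete Algorithms}.

Nikolov, A., Talwar, K. and Zhang, L. (2013). The geometry of differential privacy: the sparse and approximate cases. \emph{ACM Symposium on Theory of Computing}.

Tomioka, R. and Suzuki, T. (2014). Spectral norm of random tensors. arXiv preprint.

Vitale, R. A. (1996). The Wills functional and Gaussian processes. \emph{Ann. Probab.} 24.
\par}

\end{document}
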